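\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}

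\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Effective higher Chen ranks of arrangements]%
{Higher Koszul modules and effective Chen ranks of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S22. Secondary 13D02, 13D45, 52C35, 55N25.}
\keywords{Hyperplane arrangement, Koszul module, Chen ranks, resonance scheme,
Castelnuovo--Mumford regularity, wonderful compactification.}

\begin{abstract}
The Koszul modules $W_i(\A)$ of a complex hyperplane arrangement $\A$ are the
infinitesimal versions of the homology modules of the universal abelian cover of its
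complement. The Hilbert function of $W_1(\A)$ gives the Chen ranks of the fundamental
group, and it is known to be polynomial from an explicit degree on. We prove an
effective theorem of this kind in every weight $i$, for every arrangement. If $s$ is the
number of dense flats of codimension between $2$ and $i+1$, then the local cohomology of
$W_i(\A)$ vanishes in all degrees $q\ge s+i+2$. In this range, we express the Hilbert function
as a sum over real cones contained in the resonance locus. In each weight, the regularity is
therefore bounded by a polynomial in the number of hyperplanes. We also bound the order of
nilpotency of the higher resonance schemes along their components.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sect:intro}

One of the problems that shaped the theory of Koszul modules is Suciu's conjecture
\cite{Su01} on the Chen ranks $\theta_q$ of the fundamental group of an arrangement
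complement. By \cite{PS}, these ranks form the Hilbert function of the first Koszul module of
the Orlik--Solomon algebra, and the conjecture predicts that for large $q$ they are a sum of
contributions from the resonance variety. Aprodu, Farkas, Raicu, and Suciu
\cite{AFRS1,AFRS2} have recently proved it in an effective form: for an arrangement of
$n\ge 3$ hyperplanes, the formula holds for all $q\ge n-1$. Their threshold comes from
Bott-type vanishing on a blow-up of the Grassmannian of $2$-planes, a tool that is specific to
the first Koszul module.

Koszul modules of higher weight were studied by Aprodu, Farkas, Raicu, Sammartano, and
Suciu \cite{AFRSS}; see also \cite{Su26}. For exterior Stanley--Reisner rings, it is shown in
\cite{AFRSS} that these modules are square-free. This determines their Hilbert series, bounds
their regularity, and shows that their annihilators are radical. Orlik--Solomon algebras have no
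comparable multigrading. In this paper, we address the same three questions for them, in all
weights.

Let $\A$ be an arrangement of $n\ge 2$ hyperplanes in a complex projective space, with
complement $U$ and cohomology algebra $A^\bullet=H^\bullet(U,\C)$. Set
$A_i=(A^i)^\vee$ and $S=\Sym(A_1)$, and let $\m\subset S$ be the irrelevant ideal. The
\emph{Koszul modules}\/ of $\A$ are the homology modules
\begin{equation}
\label{eq:def-W}
W_i(\A)\coloneqq H_i\bigl(A_\bullet\otimes S\bigr)
\end{equation}
of the dual of the universal Aomoto complex. As in \cite{AFRSS}, we place $A_i$ in degree $i$.
Thus $\dim\,[W_1(\A)]_q=\theta_q$ for $q\ge 2$, and we think of the numbers
$\dim\,[W_i(\A)]_q$ as \emph{higher Chen ranks}. The annihilator of $W_i(\A)$ defines the
\emph{resonance scheme}\/ $\RR_i(\A)\subseteq A^1$. Affine and central arrangements are
included, by adding the hyperplane at infinity.

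A flat of $\A$ is \emph{dense}\/ if the hyperplanes containing it form an irreducible central
arrangement. We denote by $s_i(\A)$ the number of non-empty dense flats $F$ with
$2\le \codim F\le i+1$. For instance, if $\A$ is a line arrangement, then $s_1(\A)$ is the number
of points of multiplicity at least three. Clearly,
\begin{equation}
\label{eq:s-bound}
s_i(\A)\le \binom{n}{2}+\cdots+\binom{n}{i+1}.
\end{equation}

\begin{theorem}
\label{thm:main-intro}
For every arrangement $\A$ and every $i\ge 1$, we have
\[
\bigl[H^b_{\m}(W_i(\A))\bigr]_q=0\quad\text{for all $b\ge 0$ and all $q\ge s_i(\A)+i+2$.}
\]
In particular, the Hilbert function of $W_i(\A)$ agrees with its Hilbert polynomial in this range,
and
\[
\reg W_i(\A)\le s_i(\A)+i+1+\dim \RR_i(\A).
\]
\end{theorem}

By Eisenbud, Popescu, and Yuzvinsky \cite{EPY}, the Aomoto complex is a linear free
resolution of a single module, so the $W_i(\A)$ are the $\Ext$ modules of that module; this point
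of view is used in \cite{SS,Bu}. The general bounds for the regularity of such $\Ext$ modules,
due to Chardin, Ha, and Hoa \cite{CHH}, are doubly exponential in $n$. We are not aware of a
better bound valid for all arrangements in any weight $i\ge 2$. By \eqref{eq:s-bound}, the bound
in Theorem \ref{thm:main-intro} is polynomial in $n$ in each weight, and it is at most
$2^n+2n$ in all weights at once.

The theorem has a purely topological consequence. Let $\Lambda=\C[H_1(U,\Z)]$, and let $J$
be its augmentation ideal.

\begin{corollary}
\label{cor:top-intro}
The twisted Betti number $\dim H_i(U,\Lambda/J^q)$ is a polynomial function of $q$ for
$q\ge s_i(\A)+2$.
\end{corollary}

Our second result is a Chen ranks formula in arbitrary weight. Without changing $W_i(\A)$, we
may assume that $\A$ is essential and that $\dim U\le i+1$, see Section \ref{subsec:arr}. The
non-empty dense flats $F$, hyperplanes included, index the boundary divisors of the wonderful
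compactification of $U$, and the residue along each divisor is a real linear form $x_F$ on $A^1$.
The hyperplanes $\{x_F=0\}$ cut $A^1_\R$ into relatively open cones. To each cone $\tau$, we
attach the set $I_\tau$ of flats whose residue is positive on $\tau$, and a \emph{relative Koszul
module}\/ $W_i(I_\tau)$. It is the homology of an explicit complex, and it plays the role of
$W_i(\A)$ for the complement taken relative to the divisors in $I_\tau$.

\begin{theorem}
\label{thm:formula-intro}
With $\A$ as above, let $\lambda$ be a real linear form on $A^1_\R$ that vanishes on none of the
one-dimensional cones. For all $q\ge s_i(\A)+i+2$,
\[
\dim\,[W_i(\A)]_q=\sum_{\tau}(-1)^{\dim\tau-1}\dim\,[W_i(I_\tau)]_q ,
\]
where the sum is over the cones $\tau\subseteq \RR_i(\A)$ on which $\lambda$ is positive.
\end{theorem}

Finally, we obtain a quantitative substitute for the reducedness theorem of \cite{AFRSS}.

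\begin{theorem}
\label{thm:nilp-intro}
If $\p$ is an associated prime of $W_i(\A)$, then $\p^{s_i(\A)+2}$ annihilates the
$\p$-power torsion of $W_i(\A)_\p$. In particular, the nilradical of $\RR_i(\A)$ has order of
nilpotency at most $s_i(\A)+2$ at the generic point of every irreducible component.
\end{theorem}

We do not claim that these bounds are sharp. In weight one, the threshold of \cite{AFRS2} is
better than ours when there are many multiple points, and the formula there is a closed one,
whereas the terms in Theorem \ref{thm:formula-intro} must still be computed. We do not know
whether a threshold linear in $n$ holds in higher weights.

The proofs apply to a larger class of varieties, and they rest on two observations. The first is
that the relative Koszul modules of two sets that differ by a single divisor $F$ are linked in both
directions by maps that become invertible where $x_F\ne 0$ (Section \ref{sect:relative}). The
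second is that $W_i(I_\tau)$ has depth at least $\dim\tau$ (Section \ref{sect:depth}). A descending
induction on cones then concentrates the local cohomology in high degrees in a single
cohomological index, where it can be read off from a complex of free modules
(Section \ref{sect:reg}).

Several ingredients are borrowed from elsewhere. Computing twisted cohomology by global
logarithmic forms goes back to Esnault, Schechtman, and Viehweg \cite{ESV}. Changing the support
condition along part of the boundary is the method behind the non-resonance theorems of Cohen,
Dimca, and Orlik \cite{CDO}, and Xie \cite{Xie} chooses that part according to the signs of a
generic weight vector. Proposition \ref{prop:twist} adapts the mechanism of Deligne's fiber
functor on the multiplicative group, as presented by Katz \cite{Ka}. Bounding regularity by maps
that are invertible off a hyperplane is in the spirit of Derksen and Sidman \cite{DS}, and the use
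of complexes that are exact off small sets goes back to Gruson, Lazarsfeld, and Peskine
\cite{GLP}.

\section{Logarithmic forms and relative Koszul modules}
\label{sect:relative}

\subsection{Admissible compactifications}
\label{subsec:adm}

Let $X$ be a smooth, connected, complex projective variety of dimension $d\ge 1$, let
$D=\sum_{F\in\Phi}D_F$ be a simple normal crossing divisor with $N=\abs{\Phi}\ge 1$
components, and let $U=X\setminus D$. For subsets $I$ and $\sigma$ of $\Phi$, we write
\[
D_I=\sum_{F\in I}D_F,\qquad Z_\sigma=\bigcap_{F\in\sigma}D_F,\qquad
\partial Z_\sigma=Z_\sigma\cap D_{\Phi\setminus\sigma},
\]
so that $Z_\emptyset=X$. Set $A^p=H^0\bigl(X,\Omega^p_X(\log D)\bigr)$, and let
$x_F\in A_1=(A^1)^\vee$ be the residue along $D_F$.

\begin{definition}
\label{def:adm}
The pair $(X,D)$ is \emph{admissible}\/ if the following hold whenever
$Z_\sigma\ne\emptyset$.
\begin{enumerate}[(a)]
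\item\label{adm-a}
$H^k\bigl(Z_\sigma,\Omega^p_{Z_\sigma}(\log\partial Z_\sigma)\bigr)=0$ for all $k>0$ and all $p$.
\item\label{adm-b}
The residues $x_F$, for $F\in\sigma$, are linearly independent.
\end{enumerate}
\end{definition}

By Deligne \cite{De71}, the logarithmic Hodge--de Rham spectral sequence degenerates at $E_1$.
Hence global logarithmic forms are closed, and condition \ref{adm-a} says that they represent all
the cohomology of $Z_\sigma\setminus\partial Z_\sigma$. In particular,
$A^\bullet=H^\bullet(U,\C)$.

From now on, $(X,D)$ is admissible. We write $m=\dim A^1$ and $S=\Sym(A_1)$, and we define
$W_i(U)$ by \eqref{eq:def-W}. Since $H^1(X,\OO_X)=0$, the residues identify $A^1$ with the kernel
of the cycle class map $\C^\Phi\to H^2(X,\C)$. We record three consequences.
\begin{itemize}
\item The forms $x_F$ span $A_1$. They define rational and real structures
$A^1_\Q\subseteq A^1_\R\subseteq A^1$.
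\item Every $w\in A^1_\Q$ has a positive multiple of the form $df/f$, with $f$ an invertible
regular function on $U$.
\item No $w\in A^1_\R$ has all of its residues positive, because each $D_F$ has positive degree
with respect to an ample class.
\end{itemize}

\subsection{Arrangement complements}
\label{subsec:arr}

Let $\A$ be an essential arrangement in $\PP^d$. Blowing up its dense flats in order of increasing
dimension gives the wonderful compactification $(X,D)$ of De Concini and Procesi \cite{DP}. Its
boundary components are indexed by the set $\Phi$ of non-empty dense flats.

\begin{proposition}
\label{prop:wonderful}
The wonderful compactification is admissible.
\end{proposition}

\begin{proof}
By \cite{DP}, each open stratum $Z_\sigma\setminus\partial Z_\sigma$ is a product of complements of
projective arrangements. Its cohomology is generated by logarithmic derivatives of invertible
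functions, by Brieskorn's theorem \cite{Br}, and this gives \ref{adm-a}.

For \ref{adm-b}, let $\A_F$ be the set of hyperplanes containing $F$. The space $A_1$ is generated
by the residues $x_H$, for $H\in\A$, with the single relation $\sum x_H=0$, and we have
$x_F=\sum_{H\in\A_F}x_H$. If $Z_\sigma\neq\emptyset$, then $\sigma$ is nested \cite{DP}. This means
that any pairwise incomparable flats $F_1,\dots,F_k\in\sigma$ have a non-empty intersection $G$,
and that $\A_G=\A_{F_1}\sqcup\cdots\sqcup\A_{F_k}$ is the decomposition into irreducible factors.
Consider the family formed by $\A$ and the sets $\A_F$, for $F\in\sigma$. Any two of its members
are comparable or disjoint. No member is a union of smaller members, since each $\A_F$ is
irreducible and $\A$ is essential. The indicator vectors of such a family are linearly independent.
\end{proof}

Now let $\A$ be arbitrary, and fix $i\ge 1$. Passing to the essentialization changes neither $n$ nor
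$A^\bullet$, and it does not increase $s_i(\A)$. If the dimension still exceeds $i+1$, we restrict
to a general $\PP^{i+1}$. This preserves the flats of codimension at most $i+1$, hence the algebra
$A^\bullet$ in degrees at most $i+1$ (see \cite{OT}), and hence the module $W_i(\A)$. Therefore
$W_i(\A)=W_i(U)$ for an admissible pair with
\begin{equation}
\label{eq:numerics}
d\le i+1,\qquad m=n-1,\qquad N\le n+s_i(\A).
\end{equation}

\subsection{The relative complexes}
\label{subsec:complexes}

For $\sigma\subseteq\Phi$, the restriction
$\EE^\bullet_\sigma=\Omega^\bullet_X(\log D)\otimes\OO_{Z_\sigma}$ is a quotient of the logarithmic
de Rham complex. We set $A^p_\sigma=H^0(X,\EE^p_\sigma)$. These spaces vanish for $p>d$.

\begin{lemma}
\label{lem:acyclic}
The sheaves $\EE^p_\sigma$ have no higher cohomology, and the exterior derivative vanishes on
$A^\bullet_\sigma$.
\end{lemma}

\begin{proof}
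We may assume $Z_\sigma\ne\emptyset$. By \ref{adm-b}, there are forms $\eta_F\in A^1$, for
$F\in\sigma$, that are dual to the residues $x_F$, for $F\in\sigma$. They are closed, and they split
the residue sequence
\[
0\longrightarrow\Omega^1_{Z_\sigma}(\log\partial Z_\sigma)\longrightarrow\EE^1_\sigma
\longrightarrow\OO_{Z_\sigma}^{\oplus\sigma}\longrightarrow 0 .
\]
Hence $\EE^\bullet_\sigma\cong\Omega^\bullet_{Z_\sigma}(\log\partial Z_\sigma)\otimes
\bigwedge(\eta_F: F\in\sigma)$ as complexes. The claims follow from \ref{adm-a} and from the fact
that global logarithmic forms are closed.
\end{proof}

Introduce exterior variables $\varepsilon_F$, for $F\in\Phi$, and write $\varepsilon_\sigma$ for
their product over $\sigma$ in a fixed order. For $I\subseteq\Phi$, we put
\[
C_I\coloneqq\bigoplus_{\sigma\subseteq I}\varepsilon_\sigma\otimes A^\bullet_\sigma\otimes S,
\]
with $\varepsilon_\sigma\otimes A^p_\sigma$ in cohomological degree $\abs{\sigma}+p$. We use three
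kinds of odd $S$-linear operators, each taken with the Koszul sign rule.
\begin{itemize}
\item The operator $\omega$ is multiplication by the canonical element of $A^1\otimes A_1$.
\item The operator $\delta_F$ multiplies by $\varepsilon_F$ and restricts from $Z_\sigma$ to
$Z_{\sigma\cup F}$.
\item The operator $\iota_F$ is defined only on the summands with $F\in\sigma$. It is contraction
with the residue map $\EE^1_\sigma\to\OO_{Z_\sigma}$ along $D_F$.
\end{itemize}
Wherever both compositions are defined, these operators anticommute, except that
\begin{equation}
\label{eq:cartan}
\iota_F\,\omega+\omega\,\iota_F=x_F .
\end{equation}
Thus $C_I$ is a cochain complex with differential $d_I=\omega+\sum_{F\in I}\delta_F$, and
$C_\emptyset$ is the universal Aomoto complex.

\begin{definition}
Let $K_I=\Hom_S(C_I,S)$, graded so that the generators dual to
$\varepsilon_\sigma\otimes A^p_\sigma$ have internal degree $p$. The \emph{relative Koszul
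modules}\/ are $W_i(I)\coloneqq H_i(K_I)$.
\end{definition}

By construction, $W_i(\emptyset)=W_i(U)$, and $K_I$ is a bounded complex of finitely generated,
graded free $S$-modules whose generators have degree at most $d$.

\begin{proposition}
\label{prop:cube}
For $F\notin I$, there are maps of graded complexes
\[
\psi_F\colon K_I\longrightarrow K_{I\cup F}\qquad\text{and}\qquad
\varphi_F\colon K_{I\cup F}(-1)\longrightarrow K_I
\]
with the following properties.
\begin{enumerate}
\item We have $\varphi_F\psi_F=x_F$. For $F\neq G$, we have $\psi_F\psi_G=\psi_G\psi_F$ and
$\varphi_F\varphi_G=\varphi_G\varphi_F$.
\item Both $\psi_F$ and $\varphi_F$ become quasi-isomorphisms after inverting $x_F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u_F\colon C_{I\cup F}\to C_I$ be the projection, which is a map of complexes, and set
$v_F=x_F-\iota_F\delta_F\colon C_I\to C_{I\cup F}$. On the summands with $F\in\sigma$, we have
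$\delta_F=0$ and, by \eqref{eq:cartan}, $d_I\iota_F+\iota_Fd_I=x_F$. Therefore
\[
(d_I+\delta_F)\,v_F=x_Fd_I+x_F\delta_F-(x_F-\iota_Fd_I)\,\delta_F
=x_Fd_I-\iota_F\delta_Fd_I=v_F\,d_I,
\]
so $v_F$ is a map of complexes as well. Clearly $u_Fv_F=x_F$ and $u_Fu_G=u_Gu_F$. Moreover, the
expression
\[
v_Gv_F=x_Fx_G-x_F\,\iota_G\delta_G-x_G\,\iota_F\delta_F-\iota_G\iota_F\,\delta_G\delta_F
\]
is symmetric in $F$ and $G$. We define $\psi_F$ and $\varphi_F$ to be the duals of $u_F$ and $v_F$.
Since $\iota_F$ lowers $p$ by one, $\varphi_F$ raises the internal degree by one. This proves (1).

On $\ker(u_F)$, the operator $\iota_F$ is a homotopy between $x_F$ and $0$. Hence $x_F$ annihilates
the homology of the cokernel of the injective map $\psi_F$. This proves (2) for $\psi_F$, and the
relation $\varphi_F\psi_F=x_F$ gives it for $\varphi_F$.
\end{proof}

\section{Alexander invariants and depth}
\label{sect:depth}

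\subsection{Comparison with twisted cohomology}
\label{subsec:comparison}

In this section, we use the analytic topology. For $I\subseteq\Phi$, consider the open inclusions
$b\colon U\to X\setminus D_I$ and $a\colon X\setminus D_I\to X$. Given a local system $\LL$ on $U$,
we put
\[
\LL_I\coloneqq a_!\,Rb_*\LL .
\]
Let $\rho\colon\widetilde X\to X$ be the real oriented blow-up along the components of $D$. It is a
compact manifold with corners whose interior is $U$, so $\LL$ extends to it. Write
$\partial_I=\rho^{-1}(D_I)$. Then $\LL_I$ is the derived direct image under $\rho$ of the extension
by zero of $\LL|_{\widetilde X\setminus\partial_I}$. In particular,
\begin{equation}
\label{eq:relative}
R\Gamma(X,\LL_I)=R\Gamma(\widetilde X,\partial_I;\LL).
\end{equation}
Deleting faces indexed by elements outside $I$ does not change the homotopy type of the pair
$(\widetilde X,\partial_I)$. Therefore
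\begin{equation}
\label{eq:delete}
R\Gamma(X,\LL_I)=R\Gamma(X\setminus D_{I'},\LL_I)\quad\text{whenever $I'\cap I=\emptyset$.}
\end{equation}

Let $\Lambda$ be the complex group algebra of $H_1(U,\Z)/\text{torsion}$, let $J$ be its
augmentation ideal, and let $\LL^{\mathrm{un}}$ be the tautological local system of free
$\Lambda$-modules of rank one. By \eqref{eq:relative}, a triangulation of
$(\widetilde X,\partial_I)$ gives a bounded complex $E_I$ of finitely generated free
$\Lambda$-modules such that $E_I\otimes_\Lambda M$ computes
$R\Gamma\bigl(X,(\LL^{\mathrm{un}}\otimes_\Lambda M)_I\bigr)$ for every $\Lambda$-module $M$. We
define the \emph{relative Alexander invariants}\/ by
\[
B_i(I)\coloneqq H_i\bigl(\Hom_\Lambda(E_I,\Lambda)\bigr).
\]
Integration embeds $H_1(U,\Z)/\text{torsion}$ in $A_1$, and the assignment
$\gamma\mapsto\exp(-\gamma)$ gives compatible isomorphisms $\Lambda/J^k\cong S/\m^k$. We use them
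to identify the completions $\widehat\Lambda$ and $\widehat S$.

\begin{proposition}
\label{prop:comparison}
There are isomorphisms of modules
\[
H_i\bigl(\Hom_\Lambda(E_I,\Lambda/J^k)\bigr)\cong H_i\bigl(K_I/\m^kK_I\bigr),
\]
compatible as $k$ varies. Consequently,
$B_i(I)\otimes_\Lambda\widehat\Lambda\cong W_i(I)\otimes_S\widehat S$.
\end{proposition}

\begin{proof}
Let $M$ be a finitely generated $S$-module annihilated by a power of $\m$. Then $\nabla=d+\omega$ is
a flat logarithmic connection on $\OO_X\otimes_\C M$. Its residues $x_F$ are nilpotent, and its
local system of flat sections is $\LL=\LL^{\mathrm{un}}\otimes_\Lambda M$. We claim that
\begin{equation}
\label{eq:deRham}
\bigl(\Omega^\bullet_X(\log D)(-D_I)\otimes_\C M,\nabla\bigr)\cong\LL_I ,
\end{equation}
naturally in $M$.

Over $X\setminus D_I$, this is Deligne's comparison theorem \cite[II.6]{De70}, which applies when
no eigenvalue of a residue is a positive integer. It remains to see that the left side is acyclic at
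each point of $D_F$, for $F\in I$. After a local holomorphic change of frame, we have
$\omega=\sum_G x_G\,dz_G/z_G$, where the $z_G$ are local equations of the branches of $D$. By
Cartan's formula, contraction with $z_F\partial/\partial z_F$ is a homotopy between $0$ and the
operator that acts as $z_F\partial/\partial z_F+x_F$ on coefficients. Since $x_F$ is nilpotent, this
operator is invertible on germs divisible by $z_F$. This proves \eqref{eq:deRham}.

The left side of \eqref{eq:deRham} is resolved by the Mayer--Vietoris complex with terms
$\EE^\bullet_\sigma\otimes M$, for $\sigma\subseteq I$. By Lemma \ref{lem:acyclic}, its
hypercohomology is the cohomology of $C_I\otimes_SM$. Thus
$H^i(C_I\otimes_SM)\cong H^i(E_I\otimes_\Lambda M)$, naturally in $M$, and hence $S$-linearly.
Taking $M=(S/\m^k)^\vee$ and dualizing gives the first claim. The second follows by passing to the
inverse limit, which is exact on systems of finite-dimensional vector spaces.
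\end{proof}

\subsection{Twisting by an invertible function}
\label{subsec:twist}

For $t\in\C^*$, let $\KK_t$ be the rank one local system on $\C^*$ with monodromy $t$.

\begin{proposition}
\label{prop:twist}
Let $f$ be an invertible regular function on $U$ such that
\begin{equation}
\label{eq:signs}
\ord_F(f)\ge 0\ \text{ for } F\in I\qquad\text{and}\qquad \ord_F(f)\le 0\ \text{ for } F\notin I .
\end{equation}
For every local system $\LL$ of $\Lambda$-modules on $U$ and every $t\in\C^*$, there is an
isomorphism
\[
R\Gamma(X,\LL_I)\cong R\Gamma\bigl(X,(\LL\otimes f^*\KK_t)_I\bigr)
\]
in the derived category of $\Lambda$-modules.
\end{proposition}

\begin{proof}
Admissibility plays no role here. We may assume that $f$ is not constant, and we first reduce to
the case when it extends to a morphism $X\to\PP^1$.

Call a pair $(F,G)$ \emph{bad}\/ if $\ord_F(f)>0>\ord_G(f)$ and $D_F\cap D_G\ne\emptyset$. For such
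a pair, $F\in I$ and $G\notin I$. Let $\pi\colon X'\to X$ be the blow-up of $D_F\cap D_G$. The
function $f$ has order $\ord_F(f)+\ord_G(f)$ along the exceptional components. Let $I'$ be obtained
from $I$ by adding these components if that order is positive, and let $I'=I$ otherwise. Then
\eqref{eq:signs} holds for $I'$.

We claim that $R\pi_*\LL_{I'}=\LL_I$ for every local system $\LL$. The two sides agree away from
the center of the blow-up, which lies in $D_I$. So it is enough to show that $\LL_{I'}$ has no
cohomology on an exceptional fiber $P\cong\PP^1$. This is clear if $P\subseteq D_{I'}$. Otherwise,
the preimage of $P$ in the real oriented blow-up of $X'$ is a torus bundle over a closed annulus,
whose boundary circles correspond to $F$ and $G$. The set $\partial_{I'}$ meets this bundle exactly
in the part over the first circle. That part is a deformation retract, so the relative cohomology
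vanishes, and the claim follows.

To each bad pair, attach the numbers $\mu\ge\nu$ that are the absolute values of its two orders.
Blow up a pair for which $(\mu,\nu)$ is lexicographically largest. If $\mu=\nu$, no new bad pair
appears. If $\mu>\nu$, the orders of a new bad pair have absolute values $\mu-\nu$ and at most $\nu$,
both smaller than $\mu$. The process therefore ends. When no bad pair is left, $f$ is a morphism.

Now set $\GG=Rf_*\LL_I$. By \eqref{eq:signs}, we have $f^{-1}(0)\subseteq D_I$, so the stalk $\GG_0$
is zero. Also, $f^{-1}(\infty)$ is a union of components indexed outside $I$, so \eqref{eq:delete}
gives $R\Gamma(X,\LL_I)=R\Gamma(\C,\GG)$. Over the complement of a finite subset of $\PP^1$, the map
$f$ is a locally trivial fibration that respects the strata of $D$. Choose a closed ray
$\ell\subset\C$ starting at $0$ that contains no other point of this finite set. The cohomology
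sheaves of $\GG$ are constant on $\ell\setminus\{0\}$, and so $R\Gamma(\ell,\GG)=\GG_0=0$. Writing
$j\colon\C\setminus\ell\to\C$ for the inclusion, we obtain
\begin{equation}
\label{eq:slit}
R\Gamma(X,\LL_I)\cong R\Gamma(\C,j_!\,j^*\GG).
\end{equation}
Replacing $\LL$ by $\LL\otimes f^*\KK_t$ replaces $j^*\GG$ by
$j^*\GG\otimes\KK_t|_{\C\setminus\ell}$. As $\C\setminus\ell$ is simply connected, the right side
of \eqref{eq:slit} does not change.
\end{proof}

\subsection{The residue fan}
\label{subsec:fan}

Let $\Sigma$ be the set of relatively open cones into which the hyperplanes $\{x_F=0\}$ cut
$A^1_\R$. We write $\tau\le\tau'$ if $\tau$ lies in the closure of $\tau'$. For $\tau\in\Sigma$, let
$L_\tau\subseteq A^1$ be its complex linear span, and set
\[
I_\tau=\{F\in\Phi: x_F>0\text{ on }\tau\},\qquad \Phi_\tau=\{F\in\Phi: x_F=0\text{ on }\tau\}.
\]
If $\tau\le\tau'$, then $I_\tau\subseteq I_{\tau'}\subseteq I_\tau\cup\Phi_\tau$. By
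Section \ref{subsec:adm}, the smallest cone is $\{0\}$, and $\abs{I_\tau}\le N-1$ for all $\tau$.

\begin{theorem}
\label{thm:depth}
If $W_i(I_\tau)\neq 0$, then $\depth W_i(I_\tau)\ge\dim\tau$ and
$L_\tau\subseteq\Supp W_i(I_\tau)$.
\end{theorem}

\begin{proof}
Write $I=I_\tau$ and $B=B_i(I)$. Let $w$ be a rational point of $\tau$. After rescaling,
$w=df/f$, and $f$ satisfies \eqref{eq:signs}. The local systems $f^*\KK_t$ form a subgroup of the
character torus $\operatorname{Spec}\Lambda$, with tangent space $\C w$. Tensoring
$\LL^{\mathrm{un}}$ with $f^*\KK_t$ amounts to pulling it back along the corresponding translation
of this torus. By Proposition \ref{prop:twist}, the complex $E_I$ is quasi-isomorphic to its
pullback under any such translation. Hence $B$ is isomorphic to its pullback.

The rational points of $\tau$ span $L_\tau$, so these subgroups generate a subtorus $T_\tau$ with
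tangent space $L_\tau$. We conclude that the supports of $B$ and of all the modules
$\Ext^j_\Lambda(B,\Lambda)$ are invariant under $T_\tau$.

By Proposition \ref{prop:comparison}, the localization $B_J$ is non-zero, and it has the same depth
$e$ as $W_i(I)$. Since $\Lambda_J$ is a regular local ring of dimension $m$, the module
$\Ext^{m-e}_\Lambda(B,\Lambda)_J$ is non-zero and has dimension at most $e$. The support of
$\Ext^{m-e}_\Lambda(B,\Lambda)$ thus contains the identity, and with it all of $T_\tau$. Therefore
$e\ge\dim\tau$.

Likewise, the support of $B$ contains $T_\tau$. The ideals of $T_\tau$ and $L_\tau$ generate the same
ideal in $\widehat\Lambda=\widehat S$, so the support of $W_i(I)$ contains $L_\tau$.
\end{proof}

\section{Local cohomology and regularity of Koszul modules}
\label{sect:reg}

\subsection{A complex supported on the star of a cone}
\label{subsec:star}

Fix a weight $i$, and set
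\[
P_\tau\coloneqq W_i(I_\tau)(-\abs{I_\tau}).
\]
For $\tau\le\tau'$, composing the maps $\varphi_F$ over $F\in I_{\tau'}\setminus I_\tau$ gives a map
$P_{\tau'}\to P_\tau$ of degree zero. By Proposition \ref{prop:cube}, these maps are compatible with
composition.

Fix also a cone $\tau$, of dimension $k$, and let $Y$ be the quotient of $A^1_\R$ by the real span of
$\tau$. The cones $\tau'\ge\tau$ correspond bijectively to the cones of the arrangement
$\{x_F=0\}_{F\in\Phi_\tau}$ in $Y$. After orienting them, we obtain a complex of graded $S$-modules
\[
Q_\bullet\colon\quad\cdots\longrightarrow Q_2\longrightarrow Q_1\longrightarrow Q_0=P_\tau,
\qquad Q_r=\bigoplus_{\substack{\tau'\ge\tau\\ \dim\tau'=k+r}}P_{\tau'} ,
\]
whose differential consists of the above maps multiplied by the incidence numbers.

\begin{lemma}
\label{lem:support}
The support of $H_r(Q_\bullet)$ has dimension at most $k+r$.
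\end{lemma}

\begin{proof}
Let $z\in A^1$ and $\Psi=\{F\in\Phi_\tau:x_F(z)=0\}$. Let $L\subseteq A^1$ be the subspace cut out
by the forms $x_F$, for $F\in\Psi$. It contains both $z$ and $L_\tau$.

For $F\in\Phi_\tau\setminus\Psi$, the map $\varphi_F$ induces an isomorphism on homology after
localizing at $z$. Hence there are isomorphisms
\[
(P_{\tau'})_z\cong W_i\bigl(I_\tau\cup(I_{\tau'}\cap\Psi)\bigr)_z
\]
that commute with the transition maps. The right side depends only on the cone $\kappa$ of the
coarser arrangement $\{x_F=0\}_{F\in\Psi}$ in $Y$ that contains the image of $\tau'$. Denote it by
$M_\kappa$. The transition map between two cones lying over the same $\kappa$ is the identity of
$M_\kappa$.

Filter $(Q_\bullet)_z$ by the dimension of $\kappa$. The associated graded complex is the direct sum,
over all $\kappa$, of the cellular Borel--Moore chain complexes of $\kappa$ with constant
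coefficients $M_\kappa$. Since $\kappa$ is homeomorphic to a Euclidean space, such a complex has
homology only in degree $\dim\kappa$. Moreover, $\dim\kappa\ge\dim L-k$, because $\kappa$ is
invariant under translation by the real points of $L$.

It follows that $H_r(Q_\bullet)_z\ne0$ forces $\dim L\le k+r$. Only finitely many subspaces $L$
occur, and the lemma follows.
\end{proof}

\subsection{The vanishing theorem}
\label{subsec:vanishing}

\begin{theorem}
\label{thm:vanishing}
Let $(X,D)$ be an admissible pair. For all $\tau\in\Sigma$ and all $i$ and $b$,
\[
\bigl[H^b_\m(W_i(I_\tau))\bigr]_q=0\quad\text{for } q\ge N-m+d-\abs{I_\tau}.
\]
In particular, $[H^b_\m(W_i(U))]_q=0$ for $q\ge N-m+d$.
\end{theorem}

\begin{proof}
Fix $q\ge N-m+d$. We show that $[H^b_\m(P_\tau)]_q=0$ for all $b$ and in all weights $i$, by
descending induction on $k=\dim\tau$.

Consider the hypercohomology $\HH^\bullet_\m(Q_\bullet)$, with $Q_r$ placed in cohomological degree
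$-r$. By Lemma \ref{lem:support} and Grothendieck's vanishing theorem,
$H^b_\m(H_r(Q_\bullet))=0$ for $b-r>k$. Hence
\[
\HH^b_\m(Q_\bullet)=0\quad\text{for } b>k .
\]
By induction, the modules $Q_r$ with $r\ge 1$ have no local cohomology in degree $q$; when $k=m$, these
modules are zero. Therefore $[\HH^b_\m(Q_\bullet)]_q=[H^b_\m(P_\tau)]_q$, and this space vanishes for
$b>k$. By Theorem \ref{thm:depth}, it also vanishes for $b<k$.

It remains to treat $b=k$. Let $K=K_{I_\tau}(-\abs{I_\tau})$. Its homology modules are the modules
$P_\tau$ in the various weights. We have just shown that, in degree $q$, the spectral sequence
\[
H^b_\m\bigl(H_i(K)\bigr)\Longrightarrow\HH^{b-i}_\m(K)
\]
is concentrated on the line $b=k$. Thus
\[
\bigl[H^k_\m(H_i(K))\bigr]_q\cong\bigl[\HH^{k-i}_\m(K)\bigr]_q .
\]
The terms $K_j$ of $K$ are free, so the right side is a subquotient of $[H^m_\m(K_j)]_q$ for a
suitable $j$. The generators of $K_j$ have degree at most $d+\abs{I_\tau}\le d+N-1$, and $H^m_\m(S)$
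vanishes in degrees above $-m$. Since $q>d+N-1-m$, this space is zero, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-intro}]
By \eqref{eq:numerics}, we have $N-m+d\le s_i(\A)+i+2$, so the vanishing follows from
Theorem \ref{thm:vanishing}. By the Grothendieck--Serre formula, the Hilbert function and the Hilbert
polynomial of a graded module $W$ differ in degree $q$ by $\sum_b(-1)^b\dim\,[H^b_\m(W)]_q$. Finally,
$\reg W$ is the largest value of $q+b$ for which $[H^b_\m(W)]_q\ne0$, and for any such pair we have
$b\le\dim W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:top-intro}]
Let $K=K_\emptyset$, so that $K_j=A_j\otimes S$ is generated in degree $j$. The complex
$\Hom_\Lambda(E_\emptyset,\Lambda)$ is the chain complex of the universal abelian cover of $U$, up to
the involution $\gamma\mapsto\gamma^{-1}$ of $\Lambda$, which preserves $J$. By
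Proposition \ref{prop:comparison}, the Betti number in question equals $\dim H_i(K/\m^qK)$.

Put $a=i+q-1$. This homology agrees with $W_i(\A)$ in degrees below $a$, it is the cokernel of
$K_{i+1}\to K_i$ in degree $a$, and it vanishes in higher degrees. Its dimension is therefore
\[
\sum_{c\le a}\dim\,[W_i(\A)]_c+\sum_{j<i}(-1)^{i-1-j}\bigl(\dim\,[K_j]_a-\dim\,[W_j(\A)]_a\bigr).
\]
We have $W_0(\A)=\C$, and $s_j(\A)\le s_i(\A)$ for $j\le i$. By Theorem \ref{thm:main-intro}, both sums
are polynomial in $a$ for $a\ge s_i(\A)+i+1$, that is, for $q\ge s_i(\A)+2$.
\end{proof}

\section{Hilbert functions and resonance schemes}
\label{sect:hilb}

\subsection{A Chen ranks formula in every weight}
\label{subsec:formula}

In view of \eqref{eq:numerics}, the next result contains Theorem \ref{thm:formula-intro}.

\begin{theorem}
\label{thm:formula}
Let $(X,D)$ be an admissible pair, and let $\lambda$ be a real linear form on $A^1_\R$ that vanishes
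on no one-dimensional cone of $\Sigma$. For all $i$ and all $q\ge N-m+d$,
\begin{equation}
\label{eq:formula}
\dim\,[W_i(U)]_q=\sum_{\substack{\tau\in\Sigma\\ \lambda>0\text{ on }\tau}}
(-1)^{\dim\tau-1}\dim\,[W_i(I_\tau)]_q .
\end{equation}
Only cones contained in the support of $W_i(U)$ contribute to the sum.
\end{theorem}

\begin{proof}
Subdivide $\Sigma$ by the hyperplane $\{\lambda=0\}$, and let $\Sigma^+$ be the set of resulting cones
that lie in $\{\lambda\ge0\}$. For $\upsilon\in\Sigma^+$, define $I_\upsilon$ by the signs of the
residues, as before. The maps $\psi_F$ and the incidence numbers define a cochain complex with terms
\[
R^r=\bigoplus_{\substack{\upsilon\in\Sigma^+\\ \dim\upsilon=r}}W_i(I_\upsilon).
\]

We claim that $R^\bullet$ is exact at every point $z\ne0$ of $A^1$. Let $\Psi=\{F:x_F(z)=0\}$. As in
the proof of Lemma \ref{lem:support}, the localization $(R^\bullet)_z$ has a filtration whose graded
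pieces are indexed by the cones $\kappa$ of the arrangement $\{x_F=0\}_{F\in\Psi}$ in $A^1_\R$. The
piece for $\kappa$ computes the compactly supported cohomology of $\kappa\cap\{\lambda\ge0\}$ with
constant coefficients.

The forms indexed by $\Psi$ are real and vanish at $z$, so they cut out a non-zero subspace of
$A^1_\R$. This subspace is a union of cones of $\Sigma$. It therefore contains a one-dimensional cone,
and hence a vector $w$ with $\lambda(w)>0$. Since $\kappa$ is invariant under translation by $\R w$,
we have
\[
\kappa\cap\{\lambda\ge0\}\cong\bigl(\kappa\cap\{\lambda=0\}\bigr)\times[0,\infty).
\]
This space has no compactly supported cohomology, which proves the claim.

Consequently, the alternating sum of the Hilbert polynomials of the modules $R^r$ is zero. The cone
$\{0\}$ contributes the Hilbert polynomial of $W_i(U)$. A cone $\tau\in\Sigma$ on which $\lambda$
changes sign gives two members of $\Sigma^+$. They have the same set $I_\tau$ and consecutive
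dimensions, so their contributions cancel. The remaining members of $\Sigma^+$ are the cones of
$\Sigma$ on which $\lambda$ is positive. This proves \eqref{eq:formula} for Hilbert polynomials. By
Theorem \ref{thm:vanishing}, all the Hilbert functions involved agree with their Hilbert polynomials for
$q\ge N-m+d$.

Finally, suppose $W_i(I_\tau)\neq0$, and let $w\in\tau$. By Theorem \ref{thm:depth}, the localization
$W_i(I_\tau)_w$ is non-zero. It is isomorphic to $W_i(U)_w$, because $x_F(w)\ne0$ for all
$F\in I_\tau$.
\end{proof}

\begin{example}
Let $U$ be the complement of three points in $\PP^1$, so that $m=2$. If $\abs{I}=1$, the restriction
$A^\bullet\to\bigoplus_{F\in I}A^\bullet_F$ is onto, with a one-dimensional kernel in degree $1$; hence
$W_1(I)=S(-1)$. If $\abs{I}=2$, it is injective, with a one-dimensional cokernel in degree $0$; hence
$W_1(I)=S$.

A general open half-plane contains three rays of $\Sigma$, each with $\abs{I_\tau}=1$, and two
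chambers, with $\abs{I_\tau}=1$ and $\abs{I_\tau}=2$. The right side of \eqref{eq:formula} is
$3q-q-(q+1)=q-1$, which is the $q$-th Chen rank of the free group on two generators.
\end{example}

\subsection{Nilpotents in the resonance schemes}
\label{subsec:nilp}

Theorem \ref{thm:nilp-intro} follows from \eqref{eq:numerics} and the following more precise statement.

\begin{theorem}
\label{thm:nilp}
Let $(X,D)$ be an admissible pair, and let $\p$ be an associated prime of $W_i(U)$, of height $c$. Set
$\Psi=\{F\in\Phi:x_F\in\p\}$. Then $\p^{\abs{\Psi}-c+1}$ annihilates the $\p$-power torsion of
$W_i(U)_\p$. Moreover, $\abs{\Psi}-c\le N-m$.
\end{theorem}

\begin{proof}
Let $L$ be the subspace cut out by the forms indexed by $\Psi$, and choose $\tau\in\Sigma$ with
$L_\tau=L$. Then $\Phi_\tau=\Psi$. In particular, $I_\tau$ is disjoint from $\Psi$, and so
$W_i(U)_\p\cong W_i(I_\tau)_\p$. Thus $\p$ is associated to $W_i(I_\tau)$, and
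Theorem \ref{thm:depth} gives $\dim S/\p\ge\dim L$. Hence $\p$ is the ideal of $L$. The forms indexed
outside $\Psi$ span the dual of $L$, so $N-\abs{\Psi}\ge m-c$, which is the last assertion.

Let $T$ be the $\p$-power torsion of $W_i(I_\tau)_\p$. For $\Gamma\subseteq\Psi$, write
$x_\Gamma=\prod_{F\in\Gamma}x_F$. We prove by descending induction on $\abs{\Gamma}$ that
\begin{equation}
\label{eq:kill}
x_\Gamma\cdot\p^{\abs{\Psi\setminus\Gamma}-c+1}\cdot T=0,
\end{equation}
where a power with non-positive exponent stands for the unit ideal. The case $\Gamma=\emptyset$ is the
theorem.

Suppose first that the forms indexed by $\Psi\setminus\Gamma$ do not generate $\p$. Then they vanish on
a cone $\tau'\ge\tau$ of dimension $\dim\tau+1$, and so $I_{\tau'}\setminus I_\tau\subseteq\Gamma$. By
Theorem \ref{thm:depth}, the prime $\p$ is not associated to $W_i(I_{\tau'})$. Hence the map
$W_i(I_\tau)_\p\to W_i(I_{\tau'})_\p$ induced by the maps $\psi_F$ vanishes on $T$. Composing with the
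maps $\varphi_F$, we find that $x_{I_{\tau'}\setminus I_\tau}T=0$, and therefore $x_\Gamma T=0$.

Suppose now that these forms generate $\p$. Then $\abs{\Psi\setminus\Gamma}\ge c$, and the ideal
$x_\Gamma\,\p$ is generated by the products $x_{\Gamma\cup F}$, for $F\in\Psi\setminus\Gamma$. In this
case, \eqref{eq:kill} follows from the induction hypothesis.
\end{proof}

\end{document}
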